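\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\BS}{B_{\mathrm{SYZ}}}
\newcommand{\BC}{B_{\mathrm{CPS}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Reflections and the SYZ affine structure]
{On the Affine Structure of the SYZ Fibration of
$\bP^2\setminus E$ via Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth cubic $E\subseteq\bP^2$, Lau--Lee--Lin proved that the base of
the special Lagrangian fibration of $\bP^2\setminus E$, with its complex
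affine structure, is the affine manifold of Carl--Pumperla--Siebert. We give a
short proof: three reflections cut the base into six chambers, and affine
coordinates map each chamber onto a half-strip.
\end{abstract}
\maketitle

\section{Introduction}

Mirror symmetry attaches affine manifolds to a Calabi--Yau geometry in two
ways. In the proposal of Strominger--Yau--Zaslow \cite{SYZ}, one takes the base
of a special Lagrangian fibration, on which the holomorphic volume form induces
the \emph{complex affine structure} \cite{H}. In the approach of
Kontsevich--Soibelman \cite{KS} and Gross--Siebert \cite{GS}, one reads off an
affine manifold with singularities from a degeneration. Comparing the two is
usually hard, because the fibration is not explicit.

Both objects are available for the complement of a smooth cubic
$E\subseteq\bP^2$. Collins--Jacob--Lin \cite{CJL1} constructed the fibration,
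whose base we call $\BS$, and Carl--Pumperla--Siebert \cite{CPS} described the
affine manifold $\BC$ of the degeneration. The purpose of this paper is to give
a simpler proof of the main theorem of Lau--Lee--Lin \cite{LLL1}.

\begin{thm}[= Theorem \ref{thm:main}]
For every smooth cubic $E\subseteq\bP^2$, there is an affine isomorphism
$\BS\cong\BC$. It is integral once the holomorphic volume form is multiplied by
a suitable positive constant.
\end{thm}

The proof in \cite{LLL1} passes by hyperK\"ahler rotation to an explicit
rational elliptic surface. It takes the classes of the vanishing cycles from
Auroux--Katzarkov--Orlov \cite{AKO}, orients the Lefschetz thimbles, and finds
the sign and growth of their periods by deforming contours. These estimates
locate an affine triangle in $\BS$, after which the monodromy matrices are
compared. A different approach is credited there to Bousseau, who discusses this
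affine structure in terms of the stringy K\"ahler moduli space of local $\bP^2$
\cite[\S3.4]{B}. The periods involved are studied as Eichler integrals in
\cite{BDLP}, and other del Pezzo surfaces are treated in \cite{LLL2}.

We keep several ideas of \cite{LLL1}: the passage to the elliptic surface, the
use of exactness to fix the phase of its volume form, the radial branch cuts,
and the observation that a rotation of order three and complex conjugation act
affinely, so that the cuts are straight. We reprove what we need of these. The
new step is to apply to a single chamber of this symmetry group an affine
version of the classical argument for Schwarz triangle maps. The three sides of
the chamber are straight. The local form of the fibre at infinity makes two of
them parallel rays, so the chamber is a half-strip. The gluing across a cut is
then forced, as there is only one unipotent map matching its two sides. Thus we
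need no global vanishing cycles, thimbles or contour estimates, and the
monodromy matrices come out of the argument.

\subsection*{Outline of the paper}
Section \ref{sec:syz} states the results that we quote: the theorem of
Collins--Jacob--Lin, the uniqueness of the resulting elliptic surface, and
Kodaira's local model of an $I_k$ fibre. Section \ref{sec:proof} describes $\BC$
and proves the theorem.

\section{The SYZ Fibration on the Complement of a Cubic}\label{sec:syz}

Let $X=\bP^2\setminus E$. Let $\omega$ be the exact Ricci-flat K\"ahler form of
Tian--Yau \cite{TY}, and let $\Omega$ be a holomorphic volume form on $X$ with a
simple pole along $E$ and $2\omega^2=\Omega\wedge\bar\Omega$.

\begin{thm}[Collins--Jacob--Lin]\label{thm:CJL}
For each primitive class in $\mathrm{H}_1(E,\Z)$ and a suitable phase of
$\Omega$, there is a torus fibration $\pi\colon X\to\BS$ on whose fibres
$\omega$ and $\im\Omega$ vanish. Give $X$ the complex structure for which
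\[
\check\Omega=\omega-i\im\Omega
\]
is a holomorphic volume form. Then:
\begin{enumerate}
\item $\pi$ is an elliptic fibration over $\C$ with three singular fibres, all
of type $I_1$, and adding an $I_9$ fibre over $\infty$ gives a rational elliptic
surface $\check Y$;
\item $\check\Omega$ is meromorphic on $\check Y$, with a simple pole along the
$I_9$ fibre.
\end{enumerate}
\end{thm}

For the fibration and (1), see \cite[Theorems 1.3, 1.6 and Corollary 1.4]{CJL1}.
For (2), see \cite[Appendix A]{CJL2} and \cite[\S3]{CJL3}. We fix any one of
these fibrations.

The complex affine structure is defined away from the three critical values
\cite{H}. Move a loop in a smooth fibre along a short path in the base, and
integrate $\im\Omega$ over the cylinder it sweeps out. This gives a function of
the endpoint of the path. The two functions coming from a basis of the first
integral homology of the fibre are integral affine coordinates.

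By Miranda--Persson \cite{MP}, there is only one rational elliptic surface with
section whose singular fibres are $I_9,I_1,I_1,I_1$. It is the standard
compactification of
\[
q=t_1+t_2+\frac1{t_1t_2}\colon(\C^*)^2\longrightarrow\C
\]
(see \cite[\S3]{AKO}). Explicitly, take the minimal resolution of the toric
surface $\{t_1t_2t_3=t_0^3\}\subseteq\bP^3$ and blow up the three base points of
the pencil $t_1+t_2+t_3=qt_0$. These are smooth points of the toric boundary,
whose strict transform is the $I_9$ fibre. We therefore identify $\BS$ with the
$q$-plane. Its singular points are $3,3\zeta,3\zeta^2$, where
$\zeta=e^{2\pi i/3}$.

\begin{lem}\label{lem:form}
Let $\eta=\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}$. Then $\im\Omega$ is a real
multiple of $\re\eta$.
\end{lem}

\begin{proof}
The form $\eta$ has simple poles along the toric boundary and no zeros. Blowing
up a smooth point of the boundary creates neither a zero nor a pole along the
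exceptional curve. So $\eta$ and $\check\Omega$ have the same divisor on
$\check Y$, and $\check\Omega=\kappa\eta$ for a constant $\kappa$. The integral
of $\check\Omega$ over $\{|t_1|=|t_2|=1\}$ is $-4\pi^2\kappa$. Since
$\re\check\Omega=\omega$ is exact, $\kappa$ is purely imaginary.
\end{proof}

Finally, we recall Kodaira's local model (\cite{K}; see also
\cite[\S\S2.1--2.2]{CJL2}). Near an $I_k$ fibre, $k\geq1$, there is a coordinate
$z$ on the base, centred at the critical value, in which the family of smooth
fibres is
\begin{equation}\label{eq:kodaira}
\C_w\Big/\Big(\Z+\Z\,\frac{k}{2\pi i}\log z\Big).
\end{equation}
The form $dz\wedge dw$ extends holomorphically and without zeros across the
singular fibre.

\section{Comparison of the Two Affine Structures}\label{sec:proof}

We regard $\C$ as a real affine plane. Put $u=e^{\pi i/3}$, so that $u+\bar u=1$
and $u-\bar u=i\sqrt3$. Let $G$ be the reflection group of order six generated
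by $p\mapsto\zeta p$ and $p\mapsto\bar p$. Set
\[
S=\{s+tu\mid s,t\geq0\},\qquad
P=\{s+tu\mid 0\leq s\leq\tfrac12,\ t\geq0\}.
\]
The sector $S$ is a closed chamber of $G$.

\subsection{The Carl--Pumperla--Siebert manifold}
We use the coordinates of \cite[\S3.1]{LLL1}. Let $e_0=(1,0)$, $e_1=(0,1)$,
$e_2=(-1,-1)$, with indices modulo $3$. Remove from $\R^2$ the three open wedges
\[
\tfrac12(e_j+e_{j+1})+\R_{>0}\,e_j+\R_{>0}\,e_{j+1}.
\]
The manifold $\BC$ is obtained by gluing the two sides of each wedge by the
affine map which fixes the vertex and has linear part $e_{j+1}\mapsto e_j$,
$e_j\mapsto2e_j-e_{j+1}$. Thus the singular points are $(\frac12,\frac12)$,
$(-\frac12,0)$, $(0,-\frac12)$, and the respective gluing matrices are
\[
\begin{bmatrix}2&1\\-1&0\end{bmatrix},\qquad
\begin{bmatrix}-1&1\\-4&3\end{bmatrix},\qquad
\begin{bmatrix}-1&4\\-1&3\end{bmatrix}.
\]

Identify $\R^2$ with $\C$ by $e_j\mapsto\zeta^j\bar u$. Then $\Z^2$ becomes
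$\Z[\zeta]$, the singular points become $\frac12\zeta^j$, and the complement of
the wedges becomes $\bigcup_{g\in G}gP$; see {\sc Figure}~\ref{fig}. The gluing
map at $\frac12$ is
\begin{equation}\label{eq:T}
T(p)=p-i\sqrt3\,(p+\bar p-1),
\end{equation}
which sends $\frac12+tu$ to $\frac12+t\bar u$. A chart along this seam is given
by $T$ on $P$ and by the identity on the conjugate region $\bar P$. The other
two seams are obtained by rotation, and $G$ acts on $\BC$ by integral affine
automorphisms.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,0)--(2.4,0) arc (0:60:2.4)--cycle;
\foreach \a in {0,120,240}{
  \draw[dotted] (\a:1)--(\a+180:2.4);
  \draw[thick] (\a:1)--(\a:2.4);
  \fill (\a:1) circle (2pt);}
\node at (30:1.5) {$S$};
\node[below] at (1,0) {$3$};
\draw[->] (3,0)--node[above]{$\Phi$}(4.2,0);
\begin{scope}[xshift=7.4cm]
\fill[gray!25] (0,0)--(1,0)--++(60:2)--(60:2.5)--cycle;
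\foreach \a in {0,120,240}{
  \draw[dotted] (\a:1)--(\a+180:2.5);
  \draw[thick] (\a:1)--++(\a+60:2);
  \draw[thick] (\a:1)--++(\a-60:2);
  \fill (\a:1) circle (2pt);}
\node at (1.05,0.95) {$P$};
\node at (0.8,-0.45) {$\frac12$};
\draw[->] (1,0) ++(52:1.2) arc (52:-52:1.2);
\node at (2.5,0) {$T$};
\end{scope}
\end{tikzpicture}
\caption{The cut $q$-plane and the model of $\BC$.}\label{fig}
\end{figure}

\subsection{The developing map of the SYZ base}
A \emph{developing map} on a simply connected affine surface is an affine local
diffeomorphism to $\C$. It exists and is unique up to an affine automorphism of
$\C$, so it is determined by its value and differential at one point.

\medskip
\paragraph{\bf (A) Symmetries}

\begin{lem}\label{lem:sym}
The group $G$ acts on the $q$-plane $\BS$ by integral affine automorphisms.
\end{lem}

\begin{proof}
The maps $(t_1,t_2)\mapsto(\zeta t_1,\zeta t_2)$ and
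$(t_1,t_2)\mapsto(\bar t_1,\bar t_2)$ cover the generators of $G$. They preserve
$\re\eta$, hence $\im\Omega$ by Lemma \ref{lem:form}. Being holomorphic or
antiholomorphic, they extend over the three punctures of each smooth fibre, so
they carry homology bases to homology bases. The cylinders defining the affine
coordinates can be chosen in $(\C^*)^2$, and the lemma follows.
\end{proof}

The cut plane $V=\C\setminus\bigcup_j\zeta^j[3,\infty)$ is star-shaped. Let
$\Phi\colon V\to\C$ be the developing map with $\Phi(0)=0$ and
$d\Phi_0=\lambda\cdot\mathrm{id}$, where $\lambda>0$ will be chosen below. For
$g\in G$, the developing map $g^{-1}\circ\Phi\circ g$ has the same value and
differential at $0$. Hence
\begin{equation}\label{eq:equiv}
\Phi\circ g=g\circ\Phi\qquad(g\in G).
\end{equation}
The differential of $\Phi$ carries the integral tangent vectors at every point
onto one lattice $\Lambda\subseteq\C$. By Lemma \ref{lem:sym} and
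\eqref{eq:equiv}, $\Lambda$ is $G$-invariant.

Let $\Phi_+$ and $\Phi_-$ be the developing maps on $\{\re q>3\}$ that agree
with $\Phi$ above and below the cut $(3,\infty)$, respectively. Then
$\Phi_-=A\circ\Phi_+$ for an affine map $A$, the monodromy around $3$. On the
cut we have $\Phi_-=\overline{\Phi_+}$ by \eqref{eq:equiv}, so
\begin{equation}\label{eq:cut}
A\big(\Phi_+(q)\big)=\overline{\Phi_+(q)}\qquad\text{for }q\in(3,\infty).
\end{equation}

\medskip
\paragraph{\bf (B) Singular fibres}
By a \emph{half-strip} we mean a subset of the plane of the form
$\{|x|\leq C,\ y\geq-C\}$ in some affine coordinates $(x,y)$.

\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item The linear part of $A$ is $1+N$, where $N^2=0$ and
$N\Lambda=\Lambda\cap\ker N$.
\item The restriction of $\Phi$ to the interior $S^\circ$ extends to a
continuous proper map $\varphi\colon S\to\C$ whose image lies in a half-strip.
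\end{enumerate}
\end{lem}

\begin{proof}
In the model \eqref{eq:kodaira} we have $\check\Omega=h(z)\,dz\wedge dw$, so
\[
x=\im\int h(z)\,dz,\qquad y=\im\int\frac{k}{2\pi i}\,h(z)\log z\,dz
\]
are integral affine coordinates. On $S$, near $3$ or near $\infty$, the argument
of $z$ is bounded and $\Phi$ is an invertible affine function of $(x,y)$.

At $q=3$ we have $k=1$ and $h$ is holomorphic. A turn around $z=0$ replaces
$(dx,dy)$ by $(dx,dy+dx)$, which proves (1). Since $z\log z\to0$, both $x$ and
$y$ have limits as $q\to3$ in $S$. Using these limits at $3$ and $\Phi_+$ on
$(3,\infty)$, we obtain the continuous extension $\varphi$.

At $q=\infty$ we have $k=9$, and $h-c/z$ is holomorphic for some $c\neq0$. The
integral of $\check\Omega$ over the torus
$\mathbb{T}=\{|z|=\varepsilon,\ w\in\R/\Z\}$ is $2\pi ic$. As $\re\check\Omega$
is exact, $c$ is real. Therefore, as $q\to\infty$ in $S$,
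\begin{equation}\label{eq:infty}
x=c\arg z+\mathrm{const}+o(1),\qquad
y=-\frac{9c}{4\pi}\,(\log|z|)^2+O(1).
\end{equation}
So $x$ is bounded and one of $\pm y$ tends to $+\infty$. This proves (2).
\end{proof}

\medskip
\paragraph{\bf (C) The image of a chamber}

\begin{prop}\label{prop:chamber}
For a suitable $\lambda>0$, the map $\varphi$ is a homeomorphism of $S$ onto
$P$. It takes $\R_{\geq0}u$, $[0,3]$ and $[3,\infty)$ onto $\R_{\geq0}u$,
$[0,\frac12]$ and $\frac12+\R_{\geq0}u$, respectively.
\end{prop}

\begin{proof}
Each of the three sides is mapped into a line. Indeed, \eqref{eq:equiv} applied
to the reflections in $\R u$ and $\R$ gives
$\varphi(\R_{\geq0}u)\subseteq\R u$ and $\varphi([0,3])\subseteq\R$. By
\eqref{eq:cut}, the third side is mapped into the affine subspace
$\{p\mid A(p)=\bar p\}$, which is not the whole plane because $\det(1+N)=1$.

On the interior of each side $\varphi$ is an immersion into a line, hence
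strictly monotone. In particular $\varphi(3)>0$, and we choose $\lambda$ so that
$\varphi(3)=\frac12$. By properness, $\varphi$ maps $\R_{\geq0}u$ onto itself
and $[3,\infty)$ onto a ray starting at $\frac12$. All rays contained in a
half-strip have the same direction, so this ray is $\frac12+\R_{\geq0}u$. Thus
$\varphi$ maps $\partial S$ bijectively onto $\partial P$.

The set $\varphi(S)\setminus P=\varphi(S^\circ)\setminus P$ is closed in
$\C\setminus P$ because $\varphi$ is proper, and open because $\varphi$ is open
on $S^\circ$. It lies in a half-strip, so it is not all of the connected set
$\C\setminus P$. Hence it is empty, and by openness
$\varphi(S^\circ)\subseteq P^\circ$. Now $S^\circ=\varphi^{-1}(P^\circ)$, so
$\varphi\colon S^\circ\to P^\circ$ is a proper local homeomorphism and therefore
a covering. It is bijective since $S^\circ$ is connected and $P^\circ$ is
convex. Thus $\varphi\colon S\to P$ is a proper continuous bijection, and so a
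homeomorphism.
\end{proof}

\subsection{Proof of the Main Theorem}
An \emph{affine isomorphism} of affine surfaces with singularities is a
homeomorphism that matches the singular points and is an affine diffeomorphism
elsewhere. It is \emph{integral} if it also matches the integral tangent
vectors.

\begin{thm}\label{thm:main}
There is an affine isomorphism $\Psi\colon\BS\to\BC$. For some $r>0$, it becomes
integral when $(\omega,\Omega)$ is replaced by $(r\omega,r\Omega)$.
\end{thm}

\begin{proof}
The sets $S\subseteq\BS$ and $P\subseteq\BC$ each meet every $G$-orbit exactly
once. In both, the stabilizer of a nonzero point is generated by
$p\mapsto\zeta\bar p$ on the ray $\R_{>0}u$, is generated by $p\mapsto\bar p$ on
the rest of the boundary, and is trivial in the interior. By Proposition
\ref{prop:chamber}, the formula
\[
\Psi(gq)=g\varphi(q)\qquad(g\in G,\ q\in S)
\]
therefore defines a homeomorphism. It sends $3\zeta^j$ to $\frac12\zeta^j$ and
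the cuts onto the seams. On $V$ it equals $\Phi$ by \eqref{eq:equiv}, so it is
an affine diffeomorphism there.

By symmetry, it remains to consider the cut $(3,\infty)$. Equation
\eqref{eq:cut} and Proposition \ref{prop:chamber} give
$A(\frac12+tu)=\frac12+t\bar u$ for $t>0$. Hence $A(\frac12)=\frac12$ and
$N(u)=\bar u-u=-i\sqrt3$. Since $N^2=0$, we get $N(i)=0$. As $u$ and $i$ form a
real basis of $\C$,
\begin{equation}\label{eq:N}
N(p)=-i\sqrt3\,(p+\bar p).
\end{equation}
Comparing with \eqref{eq:T}, we find $A=T$. In the chart along the seam, $\Psi$
is therefore $T\circ\Phi_+=\Phi_-$ above the cut and $\Phi_-$ below it. So
$\Psi$ is an affine isomorphism.

Finally, we determine $\Lambda$. For $p\in\Lambda$, both $p+\bar p$ and
$p-\bar p$ lie in $\Lambda$. Thus $\Lambda\cap\R=r\Z$ for some $r>0$, and
$r\Z[\zeta]\subseteq\Lambda$ by $G$-invariance. By Lemma \ref{lem:local}(1) and
\eqref{eq:N},
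\[
p-\bar p\in\Lambda\cap\ker N=N\Lambda\subseteq i\sqrt3\,r\Z
=r(\zeta-\bar\zeta)\Z .
\]
So $p-nr\zeta$ is real for some $n\in\Z$, and hence lies in $r\Z$. This shows
that $\Lambda=r\Z[\zeta]$. Multiplying $(\omega,\Omega)$ by $r$ keeps the
fibration and multiplies the integral affine coordinates by $r$. It therefore
replaces $\Lambda$ by $\Z[\zeta]$, the lattice of $\BC$.
\end{proof}

\begin{rmk}
The integral normalization is $|\int_{\mathbb{T}}\im\Omega|=3$. Indeed, the
primitive integral affine function $x$ in \eqref{eq:infty} is bounded on $S$.
When $\Lambda=\Z[\zeta]=\Z+\Z u$, it must be $\pm s$ plus a constant, where
$\varphi=s+tu$. Comparing its values on the two unbounded sides of $S$ gives
$|c|\pi/3=\frac12$, that is, $2\pi|c|=3$.
\end{rmk}

\end{document}
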